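\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newenvironment{Proof}{\par\medskip\noindent{\em Proof.} }{\hfill$\square$\par\medbreak}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{corollary}[prop]{Corollary}
\newtheorem{theorem}[prop]{Theorem}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Cov}{\mathop{\mathrm{Cov}}\nolimits}
\newcommand{\Var}{\mathop{\mathrm{Var}}\nolimits}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}

\title{Dimension free isoperimetry for infinitely divisible laws and sums of independent random vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Gaussian isoperimetric inequality is extended to sums of independent random vectors and to infinitely divisible laws, with no dependence on the dimension. If every summand has Cheeger constant at least $1/b$, and $\sigma^2$ is the largest eigenvalue of the covariance of the sum, then a set of probability $a\le 1/2$ has boundary measure at least $I(a)/(\sigma+Cb\sqrt{\log(1/a)})$. Here $I$ is the Gaussian isoperimetric function and $C$ is absolute. The coefficient of $\sigma$ and the order of the correction are optimal. The same inequality holds for infinitely divisible laws, $1/b$ being then the Cheeger constant of the L\'evy measure relative to the origin, and it has a converse for L\'evy processes. Neither convexity nor independence of the coordinates is assumed. The applications include deviation bounds for all Lipschitz functions of self-decomposable vectors, and an isoperimetric inequality for stable laws which has the exact order for each of them and becomes the Gaussian one as the index tends to $2$.
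\end{abstract}

\noindent{\bf Key words:} Isoperimetry, concentration, Cheeger constant, infinite divisibility, stable laws, central limit theorem.\\
{\em Mathematics Subject Classification:} 60E15, 60E07, 60G51, 60F05.

\section{Introduction and notation}

Let $\mu$ be the law of a random vector $X$ in the Euclidean space $(\R^n,|\cdot|)$. The boundary measure of a Borel set $A$ is
$$
\mu^+(A)=\liminf_{h\downarrow0}\frac{\mu(A^h)-\mu(A)}{h},
$$
where $A^h$ is the open $h$-neighborhood of $A$. Let $\Phi$ be the standard normal distribution function and $I=\Phi'\circ\Phi^{-1}$, with $I(0)=I(1)=0$. If $X$ is Gaussian and $\sigma^2=\|\Cov X\|$ is the operator norm of its covariance, the theorem of Borell \cite{Bor} and Sudakov and Tsirelson \cite{ST} gives
\begin{equation}\label{gauss}
\mu^+(A)\ge \frac{I(\mu(A))}{\sigma},\qquad P(f(X)>M+\sigma r)\le 1-\Phi(r),\quad r\ge0,
\end{equation}
for every $1$-Lipschitz function $f$ and every median $M$ of $f(X)$.

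A series of papers has looked for analogs of \eqref{gauss} when $X$ is infinitely divisible with L\'evy measure $\nu$. The deviation bounds of \cite{H} involve $\int|u|^2\nu(du)$, which is the trace of the covariance and not its norm. In \cite{HRB}, \cite{HMRB} and in the work of Breton, Houdr\'e and Privault \cite{BHP}, the dimension is removed for norms and some other special functions of vectors with independent components. For a general Lipschitz function, the deviation in \cite[Proposition 3.1]{BHP} is counted only beyond a shift of order $\sqrt n$. Stable vectors are treated in \cite{HM}, and a Gaussian-like regime for indices close to $2$ is found in \cite{Mar} and \cite[Section 6]{BHP}, again with the trace. The Poincar\'e inequalities obtained from the difference operator on Poisson space, see e.g.\ \cite{AH}, \cite{ACDH}, are non-local and do not bound $\mu^+$.

Some condition on $\nu$ is unavoidable. Suppose that $X$ has i.i.d.\ Poisson$(1)$ coordinates and that $f$ is the distance to $\{x\in\mathbb Z^n:\sum x_i\le n\}$. Then $f(X)$ has median $0$, but $f(X)\ge(\sum X_i-n)_+^{1/2}$, which is of order $n^{1/4}$ with probability bounded away from $0$.

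We show that the relevant condition is an isoperimetric inequality for a single jump. Let $\cC$ be the class of $C^1$ functions on $\R^n$ with bounded gradient. Denote by $b(\nu)$ the least $b\in[0,\infty]$ such that
\begin{equation}\label{bnu}
\int|\varphi|\,d\nu\le b\int|\nabla\varphi|\,d\nu
\quad\mbox{for all $\varphi\in\cC$ vanishing near the origin.}
\end{equation}
Write $\bar a=\min(a,1-a)$. Our main result is that, if $\sigma^2=\|\Cov X\|$ and $b=b(\nu)$ are finite, then
\begin{equation}\label{iso}
\mu^+(A)\ge\frac{I(a)}{\sigma+Cb\sqrt{\log(1/\bar a)}}\qquad\mbox{whenever } a=\mu(A)\in(0,1),
\end{equation}
with an absolute constant $C$. Consequently, for $f$ and $M$ as above,
\begin{equation}\label{dev}
P\big(f(X)>M+\sigma r+Cb\,r(1+r)\big)\le1-\Phi(r),\qquad r\ge0.
\end{equation}
For $\nu=0$ this is exactly \eqref{gauss}. For a self-decomposable law with jumps bounded by $R$, one has $b(\nu)\le R$.

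These bounds come from a theorem on arbitrary sums. For a random vector $X$ with law $\mu$, let $b(X)$ be the least $b$ such that
\begin{equation}\label{bX}
E|\varphi(X)-\mathrm{med}\,\varphi(X)|\le b\,E|\nabla\varphi(X)|,\qquad\varphi\in\cC.
\end{equation}
Equivalently \cite{BH}, $\mu^+(A)\ge\min(\mu(A),1-\mu(A))/b$ for all $A$, so that $1/b(X)$ is the Cheeger constant of $\mu$. We prove that \eqref{iso} and \eqref{dev} hold for every sum of independent vectors $X_i$ with $b(X_i)\le b$. In particular, Gaussian isoperimetry sets in along the central limit theorem at the rate $N^{-1/2}$, uniformly in the dimension.

The closest earlier isoperimetric result is the tensorization theorem of Bobkov and Houdr\'e \cite{BH}, which bounds the Cheeger constant when the $X_i$ lie in orthogonal subspaces. For general sums, Johnson \cite{J} in dimension one and Courtade \cite{Cou} in any dimension proved that Poincar\'e constants converge along the central limit theorem. Without convexity, however, a Poincar\'e inequality does not control boundary measures. For heavy tails, isoperimetric inequalities are known for convex measures and for certain product or spherically symmetric measures \cite{Bob07}, \cite{CGGR}.

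The proof starts from Bobkov's functional form of \eqref{gauss} \cite{Bob97} and from its martingale proofs \cite{CHL}, \cite{BM}. As in \cite{J} and \cite{Cou}, a function is split into a linear part and a remainder whose gradient is centered. The new ingredient is the special function \eqref{U}, used in the manner of Burkholder \cite{Bur}, whose convexity pays for this remainder.

The paper is arranged as follows. Section~\ref{s2} proves the theorem on sums and shows that it is optimal. Section~\ref{s3} passes to infinitely divisible laws, gives a converse for L\'evy processes, and treats self-decomposable laws and quadratic Wiener functionals. Moment assumptions are dropped in Section~\ref{s4}, and Section~\ref{s5} deals with stable laws.

Below, $c,C,C_0,C_1$ are positive absolute constants, and $c,C$ may change from line to line. The relation $\asymp$ means equality up to absolute factors. Let $H(a)=-a\log a-(1-a)\log(1-a)$. The functions $I$ and $H$ are concave on $[0,1]$ and symmetric about $1/2$, and on $(0,1)$ they satisfy
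\begin{equation}\label{IH}
I''=-\frac1I,\quad H''(a)=-\frac1{a(1-a)},\quad I(a)\asymp\bar a\sqrt{\log\frac1{\bar a}},\quad H(a)\asymp\bar a\log\frac1{\bar a}.
\end{equation}

\section{Isoperimetric results for sums of independent vectors}\label{s2}

We begin with some consequences of \eqref{bX}, of a type that goes back to \cite{BH}. Let $\theta(x)=\min(x^2,|x|)$.

\begin{lemma}\label{cheeger}
Let $b(X)\le b<\infty$, and let $\psi\in\cC$ satisfy $E\psi(X)=0$. Then, all functions being evaluated at $X$,
$$
E\psi^2\le4b^2E|\nabla\psi|^2,\qquad E\theta(\psi)\le32\,E\theta(b|\nabla\psi|),\qquad E|\psi|^3\le48\,b\|\nabla\psi\|_\infty E\psi^2.
$$
In particular $\|\Cov X\|\le4b^2$.
\end{lemma}

\begin{Proof}
Let $\xi=\psi-M$, where $M$ is a median of $\psi(X)$. By \eqref{bX}, $\xi$ is integrable. If $\Psi$ is odd, non-decreasing and $C^1$ with bounded derivative, then $0$ is a median of $\Psi(\xi)$, so
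\begin{equation}\label{chain}
E|\Psi(\xi)|\le b\,E[\Psi'(\xi)|\nabla\psi|].
\end{equation}
First take $\Psi'(x)=\min(|x|,1)$. The function $\Theta=|\Psi|$ is convex, and it satisfies $\Theta\le\theta\le2\Theta$, $\Theta(2x)\le4\Theta(x)$ and $(\Psi')^2/2\le\Theta$. Moreover $sz\le s^2/2+\Theta(z)$ for $0\le s\le1$ and $z\ge0$. With $s=\Psi'(\xi)$ and $z=2b|\nabla\psi|$, \eqref{chain} gives $2E\Theta(\xi)\le E\Theta(\xi)+E\Theta(2b|\nabla\psi|)$, that is,
$$
E\Theta(\xi)\le E\Theta(2b|\nabla\psi|).
$$
Applying this to $\eps\psi$ and letting $\eps\to0$ yields $E\xi^2\le4b^2E|\nabla\psi|^2$, hence the first bound. Since $\psi=\xi-E\xi$, convexity gives $E\Theta(\psi)\le E\Theta(2\xi)\le16E\Theta(b|\nabla\psi|)$, hence the second.

Next take $\Psi'(x)=3\min(x^2,R^2)$ and let $R\to\infty$, to get $E|\xi|^3\le3b\|\nabla\psi\|_\infty E\xi^2$. The third bound follows from $E|\psi|^3\le8E|\xi|^3$ and $E\xi^2=E\psi^2+M^2\le2E\psi^2$.
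\end{Proof}

The next lemma compares the Taylor remainders of $I$ and $H$.

\begin{lemma}\label{taylor}
Let $g\in(0,1)$ and $\ell=I(g)/\bar g$. For $u\in[0,1]$ put $\Delta=u-g$ and
$$
\beta=I(g)+I'(g)\Delta-I(u),\qquad D=H(g)+H'(g)\Delta-H(u).
$$
Then $\beta\ge0$, $\ell^2\ge1/2$, and
\begin{description}
\item{(i)} $|I(u)-I(g)|\le\ell|\Delta|$ and $\beta\le2\ell|\Delta|$,
\item{(ii)} $\ell\beta\le C_0D$,
\item{(iii)} $I(g)\beta\le C\Delta^2$ and $I(g)\beta\le\frac12\Delta^2+C|\Delta|^3/\bar g$.
\end{description}
\end{lemma}

\begin{Proof}
By symmetry we may assume $g\le1/2$. Concavity gives $\beta\ge0$ and $\ell\ge2I(1/2)=\sqrt{2/\pi}$. It also shows that every chord of $I$ issued from $g$ has slope in $[-I(g)/(1-g),I(g)/g]$, which proves (i). By \eqref{IH}, $\ell^2\asymp\log(1/g)$ and
\begin{equation}\label{intrem}
\beta=\int_g^u\frac{u-s}{I(s)}\,ds,\qquad D=\int_g^u\frac{u-s}{s(1-s)}\,ds.
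\end{equation}

If $u\le\sqrt g$, then every $s$ between $g$ and $u$ has $\bar s\le\sqrt g$. Thus $I(s)\ge c\ell s(1-s)$, and (ii) follows from \eqref{intrem}. Now let $u>\sqrt g$. Since $D=D(u)$ is convex and vanishes at $g$,
$$
\frac{D(u)}{\Delta}\ge\frac{D(\sqrt g)}{\sqrt g-g}
=\frac{\frac12\sqrt g\log(1/g)-(1-\sqrt g)\log(1+\sqrt g)}{\sqrt g-g}.
$$
The right-hand side is continuous and positive for $0<g\le1/2$, and is equivalent to $\frac12\log(1/g)$ as $g\to0$. Hence $D\ge c\ell^2\Delta\ge c\ell\beta/2$, which completes (ii).

The quantity $D$ is the relative entropy between two Bernoulli laws, so $D\le\Delta^2/(g(1-g))$. Together with (ii) this gives $I(g)\beta=g\ell\beta\le2C_0\Delta^2$, and thereby also the second bound in (iii) when $|\Delta|>g/2$. When $|\Delta|\le g/2$, (i) shows that $I(s)\ge I(g)(1-|\Delta|/g)$ in \eqref{intrem}, whence $I(g)\beta\le\frac12\Delta^2+|\Delta|^3/g$.
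\end{Proof}

Given $K,b>0$ and a positive semi-definite matrix $\Lambda$, define for $g\in[0,1]$ and $G\in\R^n$
\begin{equation}\label{U}
U_\Lambda(g,G)=\max\Big\{|G|,\ \sqrt{I(g)^2+\langle\Lambda G,G\rangle}-KbH(g)\Big\}.
\end{equation}
The square root is Bobkov's function, with the covariance of the summands already revealed in the role of time. The entropy term absorbs errors of relative order $b$. The term $|G|$ takes over when the gradient is large. The following one-step inequality is the core of the paper.

\begin{prop}\label{step}
There is an absolute constant $K$ with the following property. Let $b(X)\le b$, let $\Gamma=\Cov X$, and assume that $Kb\,\Id\le\Lambda\le\Lambda+\Gamma\le\Id$. Then for every $\varphi\in\cC$ with values in $[0,1]$,
$$
U_\Lambda\big(E\varphi(X),E\nabla\varphi(X)\big)\le E\,U_{\Lambda+\Gamma}\big(\varphi(X),\nabla\varphi(X)\big).
$$
\end{prop}

\begin{Proof}
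We write $\varphi$ and $\nabla\varphi$ for the values at $X$, and $g$ and $G$ for their means. The constants $C$ and $C_1$ below do not depend on $K$, which is only required to exceed finitely many absolute thresholds.

If $U_\Lambda(g,G)=|G|$, Jensen's inequality suffices. Otherwise
$$
q_0:=\sqrt{I(g)^2+\langle\Lambda G,G\rangle}>|G|,
$$
and $0<g<1$ because $\Lambda\le\Id$. We use the notation $\ell,\Delta,\beta,D$ of Lemma~\ref{taylor} with $u=\varphi$. Put $\Lambda'=\Lambda+\Gamma$, and equip $\R\times\R^n$ with the Euclidean norm $\|(s,v)\|=(s^2+\langle\Lambda'v,v\rangle)^{1/2}$. Set
$$
y_0=I(g),\quad y=I(\varphi),\quad q=\|(y_0,G)\|,\quad\tau=\frac q{y_0}\ge1,\quad\kappa=b\ell\tau,\quad Y=\langle G,X-EX\rangle.
$$
Note that $|G|\le q=\tau y_0$.

\medskip\noindent{\em Step 1: reduction.}
The component of $(y,\nabla\varphi)$ along $(y_0,G)$ is
$$
T=\frac{y_0y+\langle\Lambda'G,\nabla\varphi\rangle}{q}.
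$$
Therefore
$$
W:=\max\{|\nabla\varphi|,\|(y,\nabla\varphi)\|\}-T\ge0,\qquad U_{\Lambda'}(\varphi,\nabla\varphi)\ge T+W-KbH(\varphi).
$$
Since $E\Delta=0$, we have $Ey=y_0-E\beta$ and $EH(\varphi)=H(g)-ED$. In particular $ET=q-E\beta/\tau$. Also $q-q_0=EY^2/(q+q_0)\ge EY^2/(2q)$. Using Lemma~\ref{taylor}(ii), we obtain
\begin{equation}\label{red}
q\big(EU_{\Lambda'}(\varphi,\nabla\varphi)-U_\Lambda(g,G)\big)\ge\frac12EY^2+qEW-\Big(1-\frac{K\kappa}{C_0}\Big)y_0E\beta.
\end{equation}
There is nothing to prove if $\kappa\ge C_0/K$. So assume from now on that $\kappa<C_0/K\le1$. We shall show that
\begin{equation}\label{goal}
y_0E\beta\le\Big(\frac12+C_1\kappa\Big)EY^2+\frac{C_1}K\,qEW.
\end{equation}
For $K\ge\max(C_1,2C_0C_1)$ this makes the right-hand side of \eqref{red} non-negative.

\medskip\noindent{\em Step 2: what $W$ controls.}
Let
$$
Z=\nabla\varphi-\frac y{y_0}G,\qquad F(x)=\min\Big(\frac{x^2}\kappa,\ \ell y_0|x|\Big).
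$$
The function $F$ is even, increasing on $\R_+$, and $F(tx)\le t^2F(x)$ for $t\ge1$. We claim that, pointwise,
\begin{equation}\label{FZ}
F(b|Z|)\le\frac CK\,qW+CF(\kappa\Delta).
\end{equation}
We may assume $Z\ne0$, and we distinguish three cases.

(a) $|Z|>5\tau y$. Then $|\nabla\varphi|\ge|Z|-\tau y\ge4|Z|/5$. As $\Lambda'\le\Id$, we have $|\Lambda'G|^2\le q^2-y_0^2$, so $|\Lambda'G|/q\le1-1/(2\tau^2)$. It follows that
$$
W\ge|\nabla\varphi|-T\ge\frac{|\nabla\varphi|}{2\tau^2}-\frac y\tau\ge\frac{|Z|}{5\tau^2}.
$$
Hence $F(b|Z|)\le\ell y_0b|Z|=\kappa q|Z|/\tau^2\le5\kappa qW\le(5C_0/K)qW$.

(b) $|Z|\le5\tau y$ and $y\le2y_0$. We have $(y,\nabla\varphi)=(y/y_0)(y_0,G)+(0,Z)$. Thus $\|(y,\nabla\varphi)\|\le6\tau y\le12q$, and the distance $d$ from $(y,\nabla\varphi)$ to the line spanned by $(y_0,G)$ satisfies
$$
d^2=\min_{s\in\R}\|(0,Z)-s(y_0,G)\|^2\ge\min_{s\in\R}\big(s^2y_0^2+Kb|Z-sG|^2\big).
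$$
Since $|Z|\le\tau|s|y_0+|Z-sG|$, the Cauchy--Schwarz inequality gives
$$
|Z|^2\le\Big(\tau^2+\frac1{Kb}\Big)d^2\le\frac{(1+2C_0)\tau}{Kb}\,d^2,
$$
where we used $Kb\tau=K\kappa/\ell\le2C_0$ and $\tau\ge1$. On the other hand,
$$
d^2=\|(y,\nabla\varphi)\|^2-T^2\le2\|(y,\nabla\varphi)\|\,W\le24\,qW.
$$
Hence $F(b|Z|)\le b^2|Z|^2/\kappa=b|Z|^2/(\ell\tau)\le(C/K)qW$.

(c) $|Z|\le5\tau y$ and $y>2y_0$. By Lemma~\ref{taylor}(i), $y\le2(y-y_0)\le2\ell|\Delta|$. Hence $b|Z|\le10\kappa|\Delta|$ and $F(b|Z|)\le100F(\kappa\Delta)$.

This proves \eqref{FZ}.

\medskip\noindent{\em Step 3: the nonlinear part of $\varphi$.}
The variable $V=\Delta-Y$ is a centered function of $X$, of class $\cC$, with gradient $\nabla\varphi-G=Z+(y/y_0-1)G$. By Lemma~\ref{taylor}(i),
$$
b|\nabla\varphi-G|\le b|Z|+\kappa|\Delta|.
$$
Now $F$ is a multiple of $\theta(\,\cdot\,/(\kappa\ell y_0))$. So Lemma~\ref{cheeger} and \eqref{FZ} give
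$$
EF(V)\le32\,EF(b|Z|+\kappa|\Delta|)\le\frac CK\,qEW+C\,EF(\kappa\Delta).
$$
As $\Delta=Y+V$ and $\kappa\le1$,
$$
F(\kappa\Delta)=\kappa\min(\Delta^2,\ell y_0|\Delta|)\le4\kappa\big(Y^2+F(V)\big).
$$
The mean $EF(V)$ is finite and $\kappa<C_0/K$. For $K$ large enough the term $\kappa EF(V)$ can therefore be absorbed in the left-hand side, and
\begin{equation}\label{FV}
EF(V)\le\frac CK\,qEW+C\kappa\,EY^2.
\end{equation}

\medskip\noindent{\em Step 4: conclusion.}
We claim that, pointwise,
\begin{equation}\label{ptw}
y_0\beta\le\Big(\frac12+C\kappa\Big)Y^2+C\frac{|Y|^3}{\bar g}+CF(V).
\end{equation}
If $|V|>|Y|$, then $|\Delta|\le2|V|$, and Lemma~\ref{taylor}(i) and (iii) give
$$
y_0\beta\le C\min(V^2,\ell y_0|V|)\le CF(V).
$$
If $|V|\le|Y|$, then Lemma~\ref{taylor}(iii) gives
$$
y_0\beta\le\frac12Y^2+\frac32|YV|+C\frac{|Y|^3}{\bar g},
$$
and it remains to bound $|YV|$. When $F(V)=V^2/\kappa$, we have $|YV|\le\kappa Y^2+F(V)$. When $F(V)=\ell y_0|V|$ and $|Y|\le\ell y_0$, we have $|YV|\le F(V)$. Finally, when $|Y|>\ell y_0=\ell^2\bar g\ge\bar g/2$, we have $|YV|\le Y^2\le2|Y|^3/\bar g$. This proves \eqref{ptw}.

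The third bound of Lemma~\ref{cheeger}, applied to the affine function $Y$, yields
$$
E|Y|^3\le48\,b|G|\,EY^2\le48\,b\tau y_0\,EY^2=48\,\kappa\bar g\,EY^2.
$$
Taking expectations in \eqref{ptw} and inserting \eqref{FV} gives \eqref{goal}.
\end{Proof}

From now on $K$ is the constant of Proposition~\ref{step}.

\begin{theorem}\label{sums}
Let $X_1,\ldots,X_N$ be independent random vectors in $\R^n$ with $b(X_i)\le b$, where $0<b<\infty$. Let $X=X_1+\cdots+X_N$ have law $\mu$, and let $\sigma^2\ge\|\Cov X\|$. Then for every $\rho\ge\sigma+Kb$ and every $f\in\cC$ with values in $[0,1]$,
\begin{equation}\label{bob}
I(Ef(X))\le E\sqrt{I(f(X))^2+\rho^2|\nabla f(X)|^2}+\frac{Kb}\rho\,H(Ef(X)).
\end{equation}
Moreover, the isoperimetric inequality \eqref{iso} and the deviation inequality \eqref{dev} hold.
\end{theorem}

\begin{Proof}
Dividing all the vectors by $\rho$, we may assume $\rho=1$ in \eqref{bob}. Then the matrices $\Lambda_k=Kb\,\Id+\sum_{i\le k}\Cov X_i$, $0\le k\le N$, are bounded by $\Id$. Let
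$$
S_k=X_1+\cdots+X_k,\qquad f_k(x)=Ef(x+X_{k+1}+\cdots+X_N).
$$
Apply Proposition~\ref{step}, conditionally on $S_{k-1}$, to $X_k$ and $\varphi=f_k(S_{k-1}+\cdot\,)$. It shows that
$$
k\longmapsto E\,U_{\Lambda_k}\big(f_k(S_k),\nabla f_k(S_k)\big)
$$
is non-decreasing. At $k=0$ this quantity is at least $I(Ef(X))-KbH(Ef(X))$. At $k=N$ it is at most $E(I(f(X))^2+|\nabla f(X)|^2)^{1/2}$. This proves \eqref{bob}. The rest of the proof uses only \eqref{bob}.

Let $a=\mu(A)\in(0,1)$ and $\mu^+(A)<\infty$, so that the closure of $A$ also has measure $a$. By mollifying a function of the distance to $A$, we find $f_h\in\cC$ with values in $[0,1]$, equal to $1$ on $A$ and to $0$ outside $A^h$, and such that $|\nabla f_h|\le(1+h)/h$. Its gradient vanishes outside $A^h\setminus A$. Letting $h\to0$ in \eqref{bob} along a suitable sequence, we get
$$
I(a)\le\rho\,\mu^+(A)+\frac\eta\rho\,I(a),\qquad\mbox{where }\ \eta=Kb\frac{H(a)}{I(a)}\le Cb\sqrt{\log(1/\bar a)}.
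$$
The choice $\rho=\sigma+Kb+2\eta$ gives
$$
\frac{I(a)}{\mu^+(A)}\le\frac{\rho^2}{\rho-\eta}\le\rho+2\eta=\sigma+Kb+4\eta,
$$
which is \eqref{iso}.

Finally let $f$ be $1$-Lipschitz, and put $z(x)=\Phi^{-1}(\mu(f\le x))$. We have $\{f\le x\}^h\subset\{f\le x+h\}$, and $\sqrt{\log(1/\bar a)}\le C(1+|z|)$ when $a=\Phi(z)$. So \eqref{iso} shows that $z'\ge1/(\sigma+Cb(1+|z|))$ almost everywhere on the set where $z$ is finite. With this value of $C$, let
$$
\omega(r)=\sigma r+Cb\,(r+r|r|/2).
$$
The non-decreasing function $\omega\circ z$ has derivative at least $1$ almost everywhere on the same set. Therefore, for $r\ge r_0$,
\begin{equation}\label{integrated}
\mu(f\le x)\ge\Phi(r_0)\quad\Longrightarrow\quad\mu\big(f>x+\omega(r)-\omega(r_0)\big)\le1-\Phi(r).
\end{equation}
The case $x=M$, $r_0=0$ gives \eqref{dev}.
\end{Proof}

By \eqref{IH}, Theorem~\ref{sums} implies
\begin{equation}\label{chsum}
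b(X_1+\cdots+X_N)\le C\Big(\Big\|\sum_i\Cov X_i\Big\|^{1/2}+\max_ib(X_i)\Big).
\end{equation}
When the summands lie in orthogonal subspaces, the first term is at most $2\max_ib(X_i)$ by Lemma~\ref{cheeger}. We then recover the theorem of \cite{BH}, with another constant. For identically distributed summands we obtain the following.

\begin{corollary}\label{clt}
Let $X_1,X_2,\ldots$ be i.i.d.\ in $\R^n$ with covariance $\Id$, and let $\mu_N$ be the law of $N^{-1/2}(X_1+\cdots+X_N)$. If $a=\mu_N(A)\in(0,1)$, then
$$
\mu_N^+(A)\ge\frac{I(a)}{1+C\,b(X_1)\sqrt{\log(1/\bar a)/N}}.
$$
\end{corollary}

If in addition $X_1$ is log-concave, then $b(X_1)\le C$. This is the Kannan--Lov\'asz--Simonovits conjecture, recently proved (see \cite{BKL}, \cite{BK}, and \cite{Led} for the equivalence of its Poincar\'e and Cheeger forms). The bound of Corollary~\ref{clt} is then completely universal.

To see that \eqref{iso} is optimal, take a sum of $N$ standard exponential variables, for which $\sigma=\sqrt N$ and $b=1$. Fix $z>0$, and let $A$ be the upper half-line of probability $a=1-\Phi(z)$. The one-term Edgeworth expansion of the Gamma density gives
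$$
\frac{I(a)}{\mu^+(A)}=\sqrt N+\frac23z+o(1),\qquad N\to\infty.
$$
Since $z\sim\sqrt{2\log(1/a)}$ as $a\to0$, neither the coefficient of $\sigma$ nor the order $b\sqrt{\log(1/\bar a)}$ of the correction can be lowered.

\section{Application to infinitely divisible vectors}\label{s3}

Let $X$ be infinitely divisible, with Gaussian covariance $\Sigma_0$ and L\'evy measure $\nu$. If $X$ has finite variance, then $\Cov X=\Sigma_0+\int u\otimes u\,\nu(du)$.

\begin{theorem}\label{ID}
Let $X$ be an infinitely divisible vector in $\R^n$ with finite variance and with $b(\nu)<\infty$. Then \eqref{iso} and \eqref{dev} hold with $\sigma^2=\|\Cov X\|$ and $b=b(\nu)$.
\end{theorem}

\begin{Proof}
It is enough to prove \eqref{bob} for each $b>b(\nu)$, and then to let $b\downarrow b(\nu)$ in its consequences \eqref{iso} and \eqref{dev}. For $\delta>0$ let
$$
T_\delta(u)=(1-\delta/|u|)_+^2\,u,\qquad T_\delta(0)=0.
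$$
This map is $C^1$ and vanishes for $|u|\le\delta$. Elsewhere its differential is symmetric, with radial eigenvalue $1-\delta^2/|u|^2$ and tangential eigenvalue $(1-\delta/|u|)^2$, so it has norm at most $1$. Let $\nu_\delta$ be the image under $T_\delta$ of the restriction of $\nu$ to $\{|u|>\delta\}$. It has finite mass $m_\delta$. For $\varphi\in\cC$, \eqref{bnu} applied to $\varphi\circ T_\delta-\varphi(0)$ gives
$$
\int|\varphi-\varphi(0)|\,d\nu_\delta\le b\int|\nabla\varphi|\,d\nu_\delta.
$$

For $N>m_\delta$, let $\xi_1,\ldots,\xi_N$ be i.i.d., equal to $0$ with probability $1-m_\delta/N$ and otherwise distributed according to the sub-probability $\nu_\delta/N$. A median minimizes the mean absolute deviation, so the last inequality shows that $b(\xi_i)\le b$. Let $\gamma_1,\ldots,\gamma_N$ be further independent centered Gaussian vectors with covariance $\Sigma_0/N$. By the elementary Gaussian $L^1$ Poincar\'e inequality \cite{Pis}, $b(\gamma_i)\le C(\|\Sigma_0\|/N)^{1/2}$, which is less than $b$ for large $N$.

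The sum of these $2N$ vectors has covariance at most
$$
\Sigma_0+\int u\otimes u\,\nu_\delta(du)\le\Cov X,
$$
so it satisfies \eqref{bob} by Theorem~\ref{sums}. After centering, this sum converges in law to $X-EX$ as $N\to\infty$ and then $\delta\to0$, as one sees on characteristic functions by dominated convergence. Inequality \eqref{bob} is invariant under translations and involves only bounded continuous integrands. Hence it passes to the limit.
\end{Proof}

\subsection*{A converse for L\'evy processes}

We do not claim that $b(\nu)<\infty$ is necessary for one isolated law, since convolution may fill the gaps of $\nu$. It is necessary as soon as all the marginals of the associated process are considered, and it then gives the exact order.

\begin{theorem}\label{levy}
Let $(X_t)_{t\ge0}$ be a L\'evy process in $\R^n$ with finite variance and L\'evy measure $\nu$, and let $\sigma^2=\|\Cov X_1\|$. Then for all $t>0$,
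$$
\max\Big(\frac{\sigma\sqrt t}2,\ b(\nu)\Big)\le\sup_{0<s\le t}b(X_s)\le C\big(\sigma\sqrt t+b(\nu)\big).
$$
\end{theorem}

\begin{Proof}
Since $b(s\nu)=b(\nu)$, the upper bound follows from Theorem~\ref{ID} and \eqref{IH}. Lemma~\ref{cheeger} gives $\sigma\sqrt t\le2b(X_t)$. Let $B$ denote the supremum in the statement, and assume that it is finite. Let $\varphi\in\cC$ be bounded and vanish near the origin. For small $s$, $0$ is a median of $\varphi(X_s)$, so
$$
E|\varphi(X_s)|\le B\,E|\nabla\varphi(X_s)|.
$$
For every bounded continuous $\psi$ vanishing near the origin, $s^{-1}E\psi(X_s)\to\int\psi\,d\nu$ as $s\to0$, by \cite[Corollary 8.9]{Sato}. Thus \eqref{bnu} holds for $\varphi$ with constant $B$. For unbounded $\varphi$, apply this to $R\tanh(\varphi/R)$ and let $R\to\infty$.
\end{Proof}

\subsection*{Self-decomposable laws}

Suppose that $\nu$ has the polar form
\begin{equation}\label{polar}
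\nu(B)=\int_{S^{n-1}}\lambda(d\xi)\int_0^\infty{\bf 1}_B(r\xi)\,k_\xi(r)\,dr,
\end{equation}
where $\lambda$ is a finite measure on the sphere. We call $\nu$ {\em radially monotone} if the functions $k_\xi$ can be chosen non-increasing. This is the case for every self-decomposable law, since $rk_\xi(r)$ is then non-increasing \cite[Theorem 15.10]{Sato}. The next criterion imposes no condition on $\lambda$.

\begin{corollary}\label{radial}
If $\int_r^\infty k_\xi(s)\,ds\le b\,k_\xi(r)$ for all $r>0$ and $\lambda$-a.e.\ $\xi$, then $b(\nu)\le b$. In particular, \eqref{iso} and \eqref{dev} hold with $\sigma^2=\|\Cov X\|$ in each of the following cases:
\begin{description}
\item{(i)} $\nu$ is radially monotone and is carried by the centered ball of radius $b$;
\item{(ii)} the functions $e^{r/b}k_\xi(r)$ are non-increasing and $X$ has finite variance.
\end{description}
\end{corollary}

\begin{Proof}
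If $\varphi\in\cC$ vanishes near $0$, then $|\varphi(r\xi)|\le\int_0^r|\nabla\varphi(s\xi)|\,ds$. Integrating against \eqref{polar} and using Fubini's theorem gives \eqref{bnu}. The condition on $k_\xi$ is immediate in cases (i) and (ii), and Theorem~\ref{ID} applies.
\end{Proof}

\subsection*{Quadratic Wiener functionals}

Every second order Wiener integral can be written as $\frac12\sum_ka_k(g_k^2-1)$, with i.i.d.\ standard normal variables $g_k$ and $\sum_ka_k^2<\infty$. Examples are L\'evy's area and the centered square norm of a Brownian path, see \cite[Section 4]{BHP}.

\begin{corollary}\label{wiener}
Let $J_1,\ldots,J_N$ be independent second order Wiener integrals, with respective coefficients $(a_k^j)_k$, and let $v_1,\ldots,v_N\in\R^n$. Then $X=\sum_jJ_jv_j$ satisfies \eqref{iso} and \eqref{dev} with
$$
\sigma^2=\Big\|\sum_j\Var(J_j)\,v_j\otimes v_j\Big\|,\qquad b=\max_{j,k}|a_k^j|\,|v_j|.
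$$
\end{corollary}

\begin{Proof}
If $av\ne0$, the L\'evy measure of $\frac12a(g^2-1)v$ is carried by the ray through $av$, with density $(2r)^{-1}e^{-r/|av|}$. By Corollary~\ref{radial} it satisfies \eqref{bnu} with constant $|av|$. Inequality \eqref{bnu} with a fixed constant is preserved under sums of measures, so Theorem~\ref{ID} applies.
\end{Proof}

When $(v_j)$ is the canonical basis, $\sigma^2=\max_j\Var J_j$. We obtain a dimension free bound, with no shift, for every Lipschitz function of $(J_1,\ldots,J_n)$, whereas the dimension free bounds of \cite[Section 4]{BHP} concern the Euclidean norm. In this product case an exponential bound can also be drawn from \cite{BH}, but without the exact Gaussian term.

\section{The infinite variance case}\label{s4}

As in \cite{HM} and \cite{BHP}, heavy tails are handled by removing the large jumps. For $R>0$ let
$$
\eps_R=\nu(|u|>R),\qquad\sigma_R^2=\Big\|\Sigma_0+\int_{|u|\le R}u\otimes u\,\nu(du)\Big\|.
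$$

\begin{theorem}\label{heavy}
Let $X$ be an infinitely divisible vector with law $\mu$ and radially monotone L\'evy measure, for instance any self-decomposable vector.
\begin{description}
\item{(i)} If $a=\mu(A)\in(0,1)$, $0<\delta\le1/2$ and $\eps_R\le\delta\bar a$, then
$$
\mu^+(A)\ge\frac{(1-\delta)^2I(a)}{\sigma_R+CR\sqrt{\log(1/\bar a)}}.
$$
\item{(ii)} If $\eps_R\le1/4$, $f$ is $1$-Lipschitz and $M$ is a median of $f(X)$, then for $r\ge0$,
$$
P\big(f(X)>M+\sigma_R(r+4\eps_R)+CR(1+r^2)\big)\le1-\Phi(r)+\eps_R.
$$
\end{description}
\end{theorem}

\begin{Proof}
Write $X=X'+X''$ in law, with independent terms, where $X''$ is the compound Poisson sum of the jumps of norm greater than $R$. By Corollary~\ref{radial}(i), the law $\mu'$ of $X'$ satisfies \eqref{iso} and \eqref{integrated} with $\sigma=\sigma_R$ and $b=R$. Since $X''=0$ with probability at least $e^{-\eps_R}$, we have $\mu\ge e^{-\eps_R}\mu'$. Hence $|\mu(B)-\mu'(B)|\le\eps_R$ for every Borel set $B$, and $\mu^+(A)\ge e^{-\eps_R}(\mu')^+(A)$.

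In (i), $a'=\mu'(A)$ satisfies $|a'-a|\le\delta\bar a$. Thus $I(a')\ge(1-\delta)I(a)$ by Lemma~\ref{taylor}(i), and $\min(a',1-a')\ge\bar a/2\ge\bar a^2$. As $e^{-\eps_R}\ge1-\delta$, the claim follows from \eqref{iso} for $\mu'$.

In (ii), $\mu'(f\le M)\ge1/2-\eps_R\ge\Phi(-4\eps_R)$. Apply \eqref{integrated} to $\mu'$ with $r_0=-4\eps_R$, and return to $\mu$ at the cost of $\eps_R$.
\end{Proof}

\section{The case of stable L\'evy measures}\label{s5}

Let $X$ be $\alpha$-stable, $0<\alpha<2$, and not necessarily symmetric. Thus $\Sigma_0=0$, and $k_\xi(r)=r^{-1-\alpha}$ in \eqref{polar}. Set
$$
s=\lambda(S^{n-1})>0,\qquad w=\Big\|\int_{S^{n-1}}\xi\otimes\xi\,\lambda(d\xi)\Big\|\le s.
$$
For rotationally invariant laws, and for i.i.d.\ coordinates, $w=s/n$. We have
\begin{equation}\label{stableparam}
\eps_R=\frac{s}{\alpha R^\alpha},\qquad\sigma_R^2=\frac{wR^{2-\alpha}}{2-\alpha}.
\end{equation}
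Below, $c_\alpha$ and $C_\alpha$ are positive and depend only on $\alpha$.

\begin{theorem}\label{stable}
Let $\mu$ be an $\alpha$-stable law on $\R^n$.
\begin{description}
\item{(i)} If $a=\mu(A)\in(0,1)$, $0<\delta\le1/2$ and $R=(s/(\alpha\delta\bar a))^{1/\alpha}$, then
\begin{equation}\label{stableiso}
\mu^+(A)\ge\frac{(1-\delta)^2I(a)}{\sqrt{wR^{2-\alpha}/(2-\alpha)}+CR\sqrt{\log(1/\bar a)}}.
\end{equation}
In particular $\mu^+(A)\ge c_\alpha\,s^{-1/\alpha}\,\bar a^{1+1/\alpha}$.
\item{(ii)} Conversely, for every $a\in(0,1/2]$ there is a set $A$ with
$$
c_\alpha a\le\mu(A)\le a\qquad\mbox{and}\qquad\mu^+(A)\le C_\alpha\,s^{-1/\alpha}\,a^{1+1/\alpha}.
$$
\end{description}
\end{theorem}

\begin{Proof}
Inequality \eqref{stableiso} is Theorem~\ref{heavy}(i) combined with \eqref{stableparam}. For $\delta=1/2$ we have $w\le s=\alpha\bar aR^\alpha/2$, so $\sigma_R^2\le R^2/(2-\alpha)$. By \eqref{IH}, the right-hand side of \eqref{stableiso} is then at least $c\sqrt{2-\alpha}\;\bar a/R$. This proves (i).

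For (ii), define $R$ by
$$
sR^{-\alpha}\Big(\frac1\alpha+\frac1{2-\alpha}\Big)=a.
$$
Decompose $X=X'+X''$ as in the proof of Theorem~\ref{heavy}, and let $x_0=EX'$ and $p(t)=P(|X-x_0|>t)$. Since $E|X'-x_0|^2=sR^{2-\alpha}/(2-\alpha)$, Chebyshev's inequality gives
$$
P(|X'-x_0|>R)+\eps_R\le a\le\frac12.
$$
In particular $p(R)\le a$. With probability $e^{-\eps_R}\eps_{3R}$, the sum $X''$ consists of a single jump and this jump has norm greater than $3R$. By independence,
$$
p(2R)\ge\frac12e^{-1/2}\eps_{3R}\ge c_\alpha a.
$$
As $p$ is non-increasing, there is $t\in(R,2R)$ at which $p$ is differentiable and $|p'(t)|\le a/R$. The set $A=\{x:|x-x_0|>t\}$ has $\mu(A)=p(t)$ and $\mu^+(A)=|p'(t)|$, as required.
\end{Proof}

Finally, consider the Gaussian limit. Let $\lambda=(2-\alpha)\lambda_0$, with $\lambda_0$ fixed, and let $\alpha\uparrow2$. After centering, $X$ converges in law to the Gaussian vector with covariance $\int\xi\otimes\xi\,\lambda_0(d\xi)$, whose norm we call $w_0$. For fixed $a$ and $\delta$ we have $R\to0$ and $R^{2-\alpha}\to1$. The right-hand side of \eqref{stableiso} therefore tends to $(1-\delta)^2I(a)/\sqrt{w_0}$. As $\delta$ is arbitrary, this is the Gaussian isoperimetric bound with its exact constant.

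In the same way, Theorem~\ref{heavy}(ii) tends to the deviation bound in \eqref{gauss}. The total mass $s$ enters only through the size $R$ of the exceptional jumps. By contrast, the estimate of \cite[Theorem 6.3]{BHP} for indices close to $2$, when applied to $f(X)$, has $s$ in place of $w$ in its Gaussian-like term, and these two parameters can differ by a factor $n$.

\end{document}
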